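\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tn}[1]{\langle #1\rangle}

\title{MMS Allocation for Chores with $n^{1/4}\,\mathrm{polylog}(m)$ Disposals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible chores are divided among agents with additive costs, it may be impossible to assign all of them and keep every agent within her maximin share (MMS). We study how many chores have to be left unassigned. Ma and Wu (2026) showed that $n-3$ disposals suffice for $n\ge4$ agents, and Lin, Wu and Zhou (2026) lowered this to $\tilde O(n^{3/4})$. We prove that $O(n^{1/4}\log^{15}m)$ disposals suffice, where $m$ is the number of chores. If the agents have $\tau$ types, then $O(\tau\log^{18}m)$ disposals suffice, however many agents there are. The proof rests on a dichotomy. Either an agent can fill her share almost exactly, or her costs are close to integer multiples of a common unit. In the second case, a small amount of trading creates room for the errors of an iterated rounding procedure.
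\end{abstract}

\section{Introduction}

An organization that distributes routine work among its members can often postpone a few tasks. This freedom is useful when tasks cannot be split and the members disagree about how demanding they are, since every complete assignment may then overburden someone. The organization would like to promise each member a fair workload, and to know in advance how large a backlog that promise can create.

A standard measure of a fair workload is the \emph{maximin share} (MMS) of Budish~\cite{budish}. An agent splits the chores into $n$ bundles so that the costliest bundle is as cheap as possible, and the cost of that bundle is her share. Even under additive preferences, the shares of all agents cannot always be met together, for goods~\cite{kpw} or for chores~\cite{aziz}.

One response is to approximate the shares. For chores, the factor $13/11$ is always attainable~\cite{hs}, and every fixed factor $1+\varepsilon$ is attainable once $n$ is large~\cite{lltwz}. Some instances force a factor of $1+\Omega(1/\log n)$~\cite{fg-lower}.

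Another response keeps the shares exact and discards some chores. Barman et al.~\cite{barman} introduced this model and proved that $2m/11+n$ of the $m$ chores suffice. Ma and Wu~\cite{mawu} proved the bound $n-3$ for $n\ge4$, which is optimal for four agents by an example of Ezra and Garbuz~\cite{eg-lower}. They asked for a sublinear bound, and Lin et al.~\cite{lwz} obtained $\tilde O(n^{3/4})$. We continue with the following question.
\begin{quote}
\emph{How slowly can the number of disposals grow with the number of agents, if every agent must stay within her exact share?}
\end{quote}

\subsection{Our Results}

We lower the exponent from $3/4$ to $1/4$, at the price of a polylogarithmic factor in $m$. Two agents have the same \emph{type} if their lists of chore costs agree after sorting and rescaling.

\begin{theorem*}[Main result]
Every instance with $n$ agents and $m\ge2$ chores with nonnegative additive costs has an MMS allocation with $O(n^{1/4}\log^{15}m)$ disposals. If the agents have $\tau$ types, it also has one with $O(\tau\log^{18}m)$ disposals.
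\end{theorem*}

The first bound is $n^{1/4+o(1)}$ whenever $m\le\exp(n^{o(1)})$, and it is asymptotically below $n^{3/4}$ whenever $m\le\exp(n^{1/31})$. The bounds of~\cite{mawu,lwz} do not depend on $m$, so they remain better for sufficiently large $m$. The result of~\cite{lwz} also provides ex-ante proportionality, which we do not address. We have not optimized the powers of the logarithm.

An agent who is left with a fractional bundle is usually charged one disposal. We show by Fourier analysis that she can be charged a small fraction $\theta$ of a disposal, unless her costs are close to a lattice with $O(1/\theta)$ relevant points. We then show by duality that agents with such costs can create a \emph{surplus} that absorbs the errors made in rounding their bundles.

Several ingredients are adapted from earlier work. The reduction to ordered instances is due to Bouveret and Lema\^itre~\cite{bl}. Our rounding lemma is a weighted form of the basic-solution arguments of Beck and Fiala~\cite{bf} and Karmarkar and Karp~\cite{kk}. Feige and Grinberg~\cite{fg} applied such arguments to prefix counts of MMS bundles, and they also exploit slack in the prefix constraints. Unit slots come from Shmoys and Tardos~\cite{st} and were used for disposals in~\cite{lwz}. Rounding one binary scale at a time follows Lov\'asz et al.~\cite{lsv}. The Fourier estimate follows the method of Esseen~\cite{esseen} and Hal\'asz~\cite{halasz}.

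\subsection{Further Related Work}

For goods, the counterpart of a disposal is an extra copy. Akrami et al.~\cite{akrami} showed that $n-2$ copies suffice, and Ma and Wu~\cite{mawu} improved this to $n-3$. Feige and Grinberg~\cite{fg} obtained $O(m\log^2n/n)$ copies, a bound that grows linearly with $m$. Farhat~\cite{farhat} showed that $\Omega(\log^*n)$ copies can be necessary, already with two types of agents.

Other work gives exact shares to almost all agents. For goods, Ezra and Garbuz~\cite{eg-almost} serve all but $o(n)$ agents, and Feige and Grinberg~\cite{fg} serve all but $O(\log^2n)$. A guarantee of this kind does not by itself give few disposals, since one unserved agent may account for many items.

\section{Preliminaries}

There is a set $N=[n]$ of agents and a set $M$ of $m$ chores. Agent $i$ has a nonnegative additive cost function $c_i$.

\begin{definition}[MMS Allocation]
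The maximin share $\mu_i$ is the minimum of $\max_jc_i(P_j)$ over all partitions $(P_1,\ldots,P_n)$ of $M$. Disjoint sets $X_1,\ldots,X_n\subseteq M$ form an \emph{MMS allocation} if $c_i(X_i)\le\mu_i$ for all $i$. Each chore outside $\bigcup_iX_i$ is a \emph{disposal}.
\end{definition}

No disposal is needed if $m\le n$ or if some share is zero, so we exclude these cases. We write $\ell=\log_2m$ and assume that $m$ exceeds a large constant. All constants in $O(\cdot)$ are absolute.

Scale the costs so that $\mu_i=1$. For each agent, fix an optimal partition with nonempty parts, and raise her costs until every part costs exactly $1$. Then sort each agent's costs, so that $c_i(e)$ denotes her $e$-th largest cost. We call $e\in[m]$ a \emph{rank}. We make these choices identically for agents of the same type. Now
\[
1\ge c_i(1)\ge\cdots\ge c_i(m)\ge0,\qquad\sum_ec_i(e)=n.
\]

For vectors $x,c\in\mathbb{R}^m$, write $c(x)=\sum_ec(e)x(e)$, and let $x[b]=\sum_{e\le b}x(e)$ be the $b$-th \emph{prefix} of $x$. Inequalities between vectors and the absolute value $|x|$ are coordinatewise. The \emph{mass} of $x$ is $\|x\|_1$. To remove the \emph{first $\theta$ units} of $x\ge0$ is to remove mass $\theta$, starting from the smallest ranks. We write $\tn{\alpha}$ for the distance from $\alpha\in\mathbb{R}$ to the nearest integer.

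\begin{definition}[Bundles and Lotteries]
A \emph{bundle} is a vector $B\in\mathbb{Z}_{\ge0}^m$, that is, a multiset of ranks. It is \emph{feasible} for agent $i$ if $c_i(B)\le1$. A \emph{lottery} for agent $i$ is a finitely supported distribution over her feasible bundles.
\end{definition}

A uniformly random part of an agent's fixed partition is a lottery with mean $u=(1/n,\ldots,1/n)$. The means of these $n$ lotteries have total prefix $b$ at every rank $b$. The next lemma shows that it is enough to preserve the prefixes approximately.

\begin{lemma}\label{lem:prefix}
Let $D\ge0$ be an integer. If there are feasible bundles $B_1,\ldots,B_n$ with $\sum_iB_i[b]\ge b-D$ for all $b$, then there is an MMS allocation with at most $D$ disposals.
\end{lemma}
\begin{proof}
Assume $D<m$. List the elements of all bundles in nondecreasing order $e_1\le e_2\le\cdots$. By hypothesis, $e_h$ exists and $e_h\le h+D$ for every $h\le m-D$. For $h=m-D,\ldots,1$, let the owner $i$ of $e_h$ take her cheapest remaining chore. At that time $h+D$ chores remain, so she pays at most $c_i(h+D)\le c_i(e_h)$. Her total cost is at most $c_i(B_i)\le1$, and $D$ chores are left.
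\end{proof}

\begin{lemma}[Plain Rounding]\label{lem:plain}
For every $x\ge0$ there is a finitely supported random bundle $W$ with $\E W\le x$ such that, in every outcome, $W[b]\ge x[b]-2$ for all $b$ and $c_i(W)\le c_i(x)$ for all $i$.
\end{lemma}
\begin{proof}
Let $U$ be uniform on $[0,1)$. The bundle with prefixes $\lfloor x[b]+U\rfloor$ has mean $x$. Delete its first element, if it has one, to obtain $W$. Then $x[b]-2\le W[b]\le x[b]$. The cost bound follows by summation by parts, because $c_i$ is nonnegative and nonincreasing.
\end{proof}

\section{Allocation Framework}\label{sec:framework}

We begin with a special case that shows what the general argument has to overcome.

\paragraph{Small Bundles.}
Suppose that every part of every fixed partition has at most $h$ chores. Iterated rounding (Lemma~\ref{lem:round} below) selects a part for all but $O(1)$ agents and changes each prefix by $O(h\log n)$. Hence $O(h\log n)$ disposals suffice.

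For large bundles this error is unaffordable. We therefore first modify the lotteries so that the $b$-th prefix exceeds its target by a surplus $S(b)$, and we keep the rounding error below $S(b)$. The surplus cannot be large everywhere. For instance, if all chores cost nearly the same, there is little room at $b=m$. Each dip of $S$ leaves a few agents with fractional bundles. The task is to balance the number of these agents against the precision with which they can fill their shares.

\begin{theorem}\label{thm:main}
Let $\tau$ be the number of types, and put
\[
k=\min\{n^{1/4}\ell^{11},\ \tau\ell^{14}\}.
\]
There is an MMS allocation with $O(\ell^4k)$ disposals.
\end{theorem}

We serve the agents in rounds. Each round serves about half of the remaining agents, and it at most roughly doubles the means of the others. Let $C=10^5$.

\begin{lemma}[One Round]\label{lem:oneround}
Let $4\ell^2k\le t\le n$ and $e_0\le n/4$. Suppose that at most $t$ agents hold lotteries, equal for agents of the same type, whose means satisfy
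\[
y_i^\circ(e)\le C/t\quad\text{for all }e,\qquad y_i^\circ(e)\ge2/(3n)\quad\text{for }e>e_0.
\]
We can give new lotteries to at most $(1/2+2/\ell)t$ of these agents, again equal for agents of the same type, and feasible bundles to the others, so that the following hold.
\begin{itemize}
\item Each new mean is at most $(2+O(\ell^{-2}))y_i^\circ$. At ranks $e>e_0+2kn/t+1$ it is at least $(1-O(\ell^{-2}))y_i^\circ(e)$.
\item The bundles and the new means have total $b$-th prefix at least $\sum_iy_i^\circ[b]-O(\ell^3k)$, for every $b$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $t=n$, $e_0=0$ and the lotteries of mean $u$. While $t\ge4\ell^2k$, apply Lemma~\ref{lem:oneround}, increase $e_0$ by $2kn/t+1$, and multiply $t$ by $1/2+2/\ell$. There are at most $2\log_2n\le2\ell$ rounds.

The hypotheses persist. The product of $t$ and the largest coordinate of a mean stays below $(1+5/\ell)^{2\ell}<C$. The lower bound stays above $(1-O(1/\ell))/n$. The values $2kn/t$ increase geometrically and sum to $O(n/\ell^2)$, so $e_0\le n/4$.

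Finally, apply Lemma~\ref{lem:plain} to the means of the fewer than $4\ell^2k$ remaining agents. Each prefix has lost $O(\ell^4k)$ in total, and Lemma~\ref{lem:prefix} applies.
\end{proof}

The rest of this section reduces Lemma~\ref{lem:oneround} to one statement, Lemma~\ref{lem:surplus}, which we prove in Section~\ref{sec:surplus}.

\subsection{Three Rounding Tools}

For a positive function $S$ on $[m]$, define
\[
\|x\|_S=\sum_e\frac{|x(e)|}{S(e)},\qquad V(S)=\sum_{b=2}^m\bigl|\ln S(b)-\ln S(b-1)\bigr|.
\]

\begin{lemma}[Prefix Rounding]\label{lem:round}
Let $X_1,\ldots,X_h$ be finitely supported random vectors with $\|X_j\|_S\le\eta$ in every outcome. There is a random tuple $(\pi_1,\ldots,\pi_h)$, where $\pi_j$ is a distribution on the outcomes of $X_j$ whose expectation is the law of $X_j$, such that the following always hold. All but at most $8(1+V(S))$ of the $\pi_j$ are point masses, and
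\[
\Bigl|\sum_j\bigl(\E_{\pi_j}X_j-\E X_j\bigr)[b]\Bigr|=O(\eta\log(2h))\cdot S(b)\qquad\text{for all }b.
\]
\end{lemma}
We call $j$ \emph{resolved} if $\pi_j$ is a point mass.
\begin{proof}
Cut $[m]$ greedily into at most $1+V(S)$ intervals, called blocks, on each of which $\ln S$ varies by at most $1$. Start with the given laws, and suppose that $h'>8(1+V(S))$ indices are unresolved. Let $a=\sum_j\E_{\pi_j}|X_j|$, summed over these indices. Then $\|a\|_S\le\eta h'$.

Scan each block, extending the current interval as long as its sum of $a(e)/S(e)$ is at most $16\eta$. A rank that would break this bound closes the interval and forms an interval by itself. This happens at most $h'/16$ times. So there are at most $h'/8+1+V(S)\le h'/4$ intervals.

Consider all tuples of distributions for the unresolved indices that preserve, on each interval, the total expected mass of the positive parts and that of the negative parts. They form a polytope defined by nonnegativity and at most $3h'/2$ equations. At a vertex, therefore, at most $h'/2$ indices are unresolved. Move to a random vertex whose expectation is the current tuple.

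A prefix that ends at the end of an interval is unchanged. A prefix that ends at $b$ inside an interval $I$ changes by at most $\sum_{e\in I}a(e)\le16\eta\max_IS=O(\eta)S(b)$. We repeat this step $O(\log(2h))$ times.
\end{proof}

The second tool makes fractional bundles almost integral without increasing any agent's cost.

\begin{lemma}[Sparsification]\label{lem:sparse}
Let some agents hold vectors $r_i\ge0$ of total mass $m^{O(1)}$. There are bundles $A_i$ and vectors $f_i\ge0$, supported within the support of $r_i$, such that
\[
\|f_i\|_1\le2,\qquad\|A_i+f_i\|_1\le\|r_i\|_1,\qquad c_i(A_i+f_i)\le c_i(r_i),
\]
and $\sum_i(A_i+f_i)[b]\ge\sum_ir_i[b]-O(\ell^2)$ for all $b$.
\end{lemma}
\begin{proof}
Write $r_i$ as a sum of probability vectors, called slots, and a remainder of mass less than $1$. Pair up the nonintegral slots of each agent, leaving at most one unpaired.

Given a pair, consider all pairs of probability vectors with no larger supports and the same total cost to the owner. They form a polytope with three equations, so one of the two slots is integral at every vertex. Express the given pair as the mean of a random vertex, and let $X_j$ be the sum of the two slots at that vertex. Apply Lemma~\ref{lem:round} to all pairs with $S\equiv1$ and $\eta=2$, and delete the at most eight unresolved pairs.

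This loses $O(\ell)$ in each prefix and halves each agent's number of nonintegral slots, rounding up. After $O(\ell)$ passes she has at most one. Let $f_i$ be that slot plus her remainder, and let $A_i$ be the sum of her integral slots.
\end{proof}

The third tool says that a fractional bundle can be realized with almost no excess cost, unless the costs are close to a lattice. Put $\Lambda=1000\ell^2$. We use Bernstein's inequality~\cite[Chapter~11]{boas}: if a bounded function $g$ on $\mathbb{R}$ is an integral of exponentials $\exp(2\pi\mathrm{i}\xi x)$ with $|\xi|\le\rho$, then $\sup|g'|\le2\pi\rho\sup|g|$.

\begin{lemma}[Tuning]\label{lem:tune}
Let $c,v,f\ge0$ be vectors with $\|v\|_1\le m$ and $c\le\gamma$ on the support of $v+f$. Let $0<\gamma/m^2\le\delta\le\gamma$, and suppose that
\[
\sum_ev(e)\tn{\xi c(e)}>\Lambda\qquad\text{for all }\xi\in\Bigl[\frac1{100\gamma},\frac8\delta\Bigr].
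\]
Then, for every strictly positive vector $\psi$, the vector $v+f$ is the mean of a finitely supported distribution over bundles $X$ that satisfy
\begin{equation}\label{eq:tune}
c(X)\le c(v+f)+\delta,\qquad\psi(X)\le\psi(f)+2\psi(v)+2\max_e\psi(e).
\end{equation}
\end{lemma}
\begin{proof}
Scale so that $\gamma=1$, and put $h=8/\delta$. We construct a random bundle whose cost is smoothly distributed, condition it on a prescribed cost, and use it to cancel the error of a coarse rounding.

\emph{A smooth cost.}
Let $H_m=\sum_{j\le m}1/j\le\ell$. For $e,j\in[m]$, take independent Poisson variables $P_{e,j}$ of mean $v(e)/(200j^2H_m)$. Put $Z(e)=\sum_jjP_{e,j}$, so that $\E Z=v/200$. The identity $\sum_{j\ge1}(1-\cos2\pi j\alpha)/j^2=\pi^2\alpha(1-\alpha)$ on $[0,1]$ shows that the first $m$ terms sum to at least $4\tn\alpha-2/m$ for every real $\alpha$. Hence, for $1/100\le|\xi|\le h$,
\[
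\begin{aligned}
\bigl|\E\exp(2\pi\mathrm{i}\xi c(Z))\bigr|
&=\exp\Bigl(-\sum_e\frac{v(e)}{200H_m}\sum_{j\le m}\frac{1-\cos(2\pi j\xi c(e))}{j^2}\Bigr)\\
&\le\exp\Bigl(-\frac{4\Lambda-2}{200\ell}\Bigr)\le m^{-5}.
\end{aligned}
\]

Let $F(x)=h(\sin(\pi hx)/(\pi hx))^2$ be the Fej\'er kernel, whose Fourier transform is $\max\{0,1-|\xi|/h\}$. The probability density $g(x)=\E F(x-c(Z))$ attains its maximum $g^*$ at some point $x_0$. It has mass at least $1/4$ on $[-1,m+1]$, so $g^*\ge1/(8m)$.

The frequencies $|\xi|\ge1/100$ contribute at most $2hm^{-5}\le g^*/10$ to $g$ at any point. By Bernstein's inequality, the remaining part of $g$ has derivative at most $(2\pi/100)(1.1g^*)$ in absolute value. Therefore
\[
g(x)\ge g^*/2\qquad\text{whenever }|x-x_0|\le2.
\]

\emph{Conditioning.}
Since $F\ge h/3$ on $[-1/(2h),1/(2h)]$, the cost $c(Z)$ lies in any given interval of length $1/h$ with probability at most $3g^*/h$. Let $\mathcal{E}_x$ be the event $|c(Z)-x|\le\delta/2=4/h$. Then $\Pr[\mathcal{E}_x]\le24g^*/h$ for every real $x$.

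As $F(x)\le1/(\pi^2hx^2)$, outcomes outside $\mathcal{E}_x$ contribute at most $(6g^*/\pi^2)\sum_{j\ge4}j^{-2}\le g^*/4$ to $g(x)$. As $F\le h$, we get $\Pr[\mathcal{E}_x]\ge g^*/(4h)$ whenever $|x-x_0|\le2$. For such $x$, the size-bias identity for Poisson variables gives
\[
\E[P_{e,j}\mid\mathcal{E}_x]=\E[P_{e,j}]\cdot\frac{\Pr[\mathcal{E}_{x-jc(e)}]}{\Pr[\mathcal{E}_x]}\le96\,\E[P_{e,j}].
\]
Thus $\E[Z\mid\mathcal{E}_x]\le v/2$. By Markov's inequality, $\psi(Z)\le\psi(v)$ has conditional probability at least $1/2$. Conditioning on this event as well, we obtain a random bundle $Z_x$ with
\[
|c(Z_x)-x|\le\delta/2,\qquad\psi(Z_x)\le\psi(v),\qquad\E Z_x\le v.
\]

\emph{The exact mean.}
Only finitely many bundles satisfy~\eqref{eq:tune}. By separation, it suffices to find, for every $p\in\mathbb{R}^m$, one of them with $p(X)\ge p(v+f)$. The compact set
\[
\mathcal{D}=\{z:0\le z\le v,\ c(z)\ge x_0-\delta/2\}
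\]
contains $\E Z_{x_0}$. Let $z_0$ minimize $p$ on $\mathcal{D}$, and put $z=v+f-z_0\ge0$.

The vectors between $\lfloor z\rfloor$ and $\lceil z\rceil$ with the same values of $c$ and $\psi$ as $z$ form a polytope whose vertices have at most two fractional coordinates. Choose a random vertex with mean $z$, and round these coordinates without bias. This gives a random bundle $Y$ with $\E Y=z$, $|c(Y)-c(z)|\le2$ and $\psi(Y)\le\psi(z)+2\max\psi$.

Given $Y$, put $x=x_0+c(z)-c(Y)$ and draw $Z_x$. The bundle $X=Y+Z_x$ satisfies~\eqref{eq:tune}, because $c(X)\le c(z)+x_0+\delta/2\le c(v+f)+\delta$. Since $\E x=x_0$, the overall mean of $Z_x$ lies in $\mathcal{D}$. Hence $\E p(X)\ge p(z)+p(z_0)=p(v+f)$.
\end{proof}

\subsection{Resonance and Surplus}

Fix a round as in Lemma~\ref{lem:oneround}, and put $\kappa=k/t\le\ell^{-2}$. Sums over $i$ range over the agents of this round.

We first exchange a small amount of each agent's costliest chores for a proportional increase of the rest. Let $y_i^-$ be $y_i^\circ$ with its first $\kappa$ units removed, and let $\gamma_i$ be the largest cost on its support. We realize this removal in her lottery by deleting all chores before the boundary rank and, with a suitable probability, all chores at the boundary rank. Something is deleted with probability at most $\kappa$. The deleted cost $R\le1$ therefore satisfies $\kappa\gamma_i\le\E R\le\kappa$.

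When $R>0$, we add to the bundle the plain rounding of $Ry_i^-$. It costs at most $R$, so the bundle stays feasible. The mean $y_i$ of the new lottery satisfies $y_i^-\le y_i\le(1+\kappa)y_i^-$ and $y_i[b]\ge(1+\kappa\gamma_i)y_i^-[b]-2\kappa$. Consequently,
\begin{equation}\label{eq:credit}
y_i[b]\ge y_i^\circ[b]-3\kappa+\tfrac12\kappa\gamma_i\,y_i[b].
\end{equation}

The removal affects only ranks up to $e_0+2\kappa n+1\le n/2$. Let $u^\circ$ equal $1/(2n)$ at ranks above $n/2$ and zero elsewhere. Since every chore costs at most $1$, we have
\begin{equation}\label{eq:bounds}
u^\circ\le y_i,\qquad y_i(e)\le2C/t,\qquad\tfrac14\le c_i(u^\circ)\le c_i(y_i)\le1.
\end{equation}
In particular, $\|y_i\|_1\le m$ and $\gamma_i\ge1/(4m)$.

A \emph{scale} is a power of two $w\le1/8$. Let $\theta_0$ be the power of two in $[\ell^2\kappa,2\ell^2\kappa)$, so that $\theta_0<1/2$. A \emph{precision} is a power of two $\theta\in[\theta_0,1]$. Let $b_i(w)$ be the first rank $b$ with $wy_i[b]\ge1$, and put $\gamma_i(w)=c_i(b_i(w))$. If there is no such rank, put $b_i(w)=m+1$ and $\gamma_i(w)=0$. In both cases $\gamma_i(w)\le\gamma_i$.

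\begin{definition}[$(w,\theta)$-Resonant]
Agent $i$ is \emph{$(w,\theta)$-resonant} if there is a number $\xi\ge1/(100\gamma_i)$ with
\[
\xi\theta\gamma_i(w)\le8\qquad\text{and}\qquad\sum_ewy_i(e)\tn{\xi c_i(e)}\le\Lambda.
\]
Let $\theta_i(w)$ be the smallest precision $\theta<1$ at which she is not $(w,\theta)$-resonant, and let $\theta_i(w)=1$ if there is none.
\end{definition}

The number $\theta_i(w)$ bounds the loss in realizing a fractional bundle that contains $2wy_i$.

\begin{lemma}\label{lem:realize}
Let $w$ be a scale and $\theta=\theta_i(w)$. Let $x\ge2wy_i$ have the same support as $y_i$, with $c_i(x)\le1$.
\begin{enumerate}
\item[(a)] Suppose that $\theta<1$. Put $v=wy_i$ and $\delta=\theta\gamma_i(w)$, and let $r$ be $x-v$ with its first $\theta$ units removed. Then $\|v\|_1\ge1$ and $c_i(r+v)\le1-\delta$. Moreover, Lemma~\ref{lem:tune} applies to $c_i,v,\gamma_i,\delta$ and any $f\ge0$ supported within the support of $y_i$.
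\item[(b)] Agent $i$ has a lottery whose mean $x'$ satisfies $x'\le x$ and $x'[b]\ge x[b]-2\theta$ for all $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), nonresonance at $\xi=1/(100\gamma_i)$ gives $c_i(v)>2\gamma_i$, so $\|v\|_1\ge1$. Also $c_i(v)\le\gamma_i+m\gamma_i(w)$, so $\gamma_i(w)\ge\gamma_i/m$ and $\delta\ge\gamma_i/m^2$. The remaining hypothesis of Lemma~\ref{lem:tune} is nonresonance itself. Since $x-v\ge v$, the removed units lie at ranks up to $b_i(w)$, and they cost at least $\delta$.

For (b), use Lemma~\ref{lem:tune} with $f=r$ if $\theta<1$, and Lemma~\ref{lem:plain} if $\theta=1$.
\end{proof}

For every value $\theta>\theta_0$ of the function $\theta_i(\cdot)$, we put agent $i$ into the \emph{class} $\cC(w,\theta)$, where $w$ is the largest scale with $\theta_i(w)=\theta$. She is then $(w,\theta/2)$-resonant.

If $w\le\gamma_i$, the choice $\xi=1/(100\gamma_i)$ shows that $\theta_i(w)=1$. For a member of $\cC(w,\theta)$, either $w=1/8$ or $\theta_i(2w)\ne\theta_i(w)$. It follows that
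\begin{equation}\label{eq:scale}
w\ge\gamma_i/8\ge1/(32m)\qquad\text{for }i\in\cC(w,\theta).
\end{equation}
So there are $O(\ell^2)$ nonempty classes, and each agent belongs to at least one and at most $\ell$ of them.

\begin{lemma}[Surplus]\label{lem:surplus}
Let $\cC=\cC(w,\theta)$ be nonempty, and put $q=\kappa/\theta$. There are vectors $z_i$, for $i\in\cC$, with $|z_i|\le wy_i$ and $c_i(z_i)\le0$, such that the function
\begin{equation}\label{eq:S}
S_\cC(b)=2k+\sum_{i\in\cC}\Bigl(q\,z_i[b]+\frac{\kappa\gamma_i}{2\ell}\,y_i[b]\Bigr)
\end{equation}
satisfies $S_\cC\ge k$ and $\sum_{i\in\cC}\|wy_i\|_{S_\cC}\le t\ell^{-9}$.
\end{lemma}

Averaging the $z_i$ over agents of the same type does not change $S_\cC$, so we take them to be equal. By~\eqref{eq:bounds} and~\eqref{eq:scale}, we have $|S_\cC(b)-S_\cC(b-1)|\le2q\sum_{i\in\cC}wy_i(b)=O(1)$. Since $S_\cC\ge k$, this gives
\begin{equation}\label{eq:V}
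S_\cC=O(m),\qquad V(S_\cC)\le4q\sum_{i\in\cC}\|wy_i\|_{S_\cC}\le k/\theta.
\end{equation}
Thus rounding against $S_\cC$ leaves $O(k/\theta)$ agents unresolved, and each of them costs $O(\theta)$. We now turn this observation into a full round.

\subsection{Proof of Lemma~\ref{lem:oneround}}

\paragraph{Creating the Surplus.}
For each class $\cC(w,\theta)$ containing $i$, apply Lemma~\ref{lem:realize}(b) to $x=y_i+z_i$, and let her use the resulting lottery with probability $q=\kappa/\theta$. These probabilities sum to at most $2\ell^{-2}$. With the remaining probability she keeps her lottery of mean $y_i$. The new mean $\hat y_i$ lies between $(1-2\ell^{-2})y_i$ and $(1+2\ell^{-2})y_i$.

The realizations lose at most $2\theta qt=2k$ per class in each prefix. Together with~\eqref{eq:credit} and~\eqref{eq:S}, this gives
\begin{equation}\label{eq:start}
\sum_i\hat y_i[b]\ge\sum_iy_i^\circ[b]+\sum_\cC S_\cC(b)-O(\ell^2k).
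\end{equation}

For $0<s\le1$, define the weight vector
\[
\psi_i^s(e)=\sum_{\cC=\cC(w,\theta)\ni i}\frac{\min\{1,w/s\}}{S_\cC(e)}.
\]
We have $s\psi_i^s\le\psi_i^1$ and $\Omega(m^{-2})\le\psi_i^s(e)\le\ell/k\le\ell^{-3}$. By Lemma~\ref{lem:surplus}, $\sum_i\psi_i^1(y_i)=O(t\ell^{-7})$. Hence at most $t/\ell$ agents have $\psi_i^1(y_i)>\ell^{-5}$. These agents leave the round at once, with their lotteries of mean $\hat y_i$. From now on we consider only the others.

\paragraph{Anchors.}
An \emph{anchor of scale $s$} for agent $i$ is a vector $a\ge sy_i$ with the same support as $y_i$ and with $c_i(a)\le1$, together with a lottery $\mathcal{L}$. Here $s\le1/2$ is a power of two. The bundles $B$ of $\mathcal{L}$ must be supported within the support of $y_i$ and satisfy
\begin{equation}\label{eq:anchor}
\psi_i^s(|B-a|)=O(\ell^{-3}).
\end{equation}
In particular, $\|B-a\|_1=O(m^2)$.

To define her \emph{initial} anchor, call a bundle of her current lottery typical if $\psi_i^1(B)\le2\ell^{-3}$. The atypical bundles have total probability $\varepsilon\le\ell^{-2}$. Let $\mathcal{L}$ be the lottery conditioned on being typical, and put $a=2\hat y_i-\E_{\mathcal{L}}B$.

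This vector is the mean of the lottery that draws a typical bundle with probability $1-2\varepsilon$ and an atypical one with probability $2\varepsilon$. Thus
\begin{equation}\label{eq:exit}
(1-2\ell^{-2})\hat y_i\le a\le2\hat y_i,
\end{equation}
and $(a,\mathcal{L})$ is an anchor of scale $1/2$. Every later anchor will satisfy $a=\E_{\mathcal{L}}B$.

\paragraph{Positions and Proposed Moves.}
Each active agent has an anchor, a parameter $\zeta\in\{1,1/2,1/4,\ldots\}$ and a \emph{position}. Her \emph{level} is $L=\zeta s$.
\begin{itemize}
\item If $\zeta=1$, her position is $(a+\E_{\mathcal{L}}B)/2$. Her proposed move draws $B$ from $\mathcal{L}$, sets $\zeta=1/2$ and goes to $(a+B)/2$.
\item If $\zeta\le1/2$, she holds a bundle $B$ of $\mathcal{L}$, and her position is $B+\zeta(a-B)$. Her proposed move halves $\zeta$ with probability $2/3$ and doubles it with probability $1/3$.
\end{itemize}
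Every agent starts with her initial anchor and $\zeta=1$, so her position is $\hat y_i$. If $\zeta$ returns to $1$ at her initial anchor, she leaves the round with the lottery of mean $a$ described above. If it returns to $1$ at a later anchor, she forgets $B$ and stays active at position $a$.

A proposed move preserves the expected position. Each of its outcomes costs at most $1$ and is at least $(L/2)y_i$. It multiplies the expectation of $\sqrt L$ by at most $0.95$, because both $1/\sqrt2$ and $\frac23\cdot\frac1{\sqrt2}+\frac13\cdot\sqrt2$ are below $0.95$.

\paragraph{One Step.}
For each active agent, let $\theta=\theta_i(L/4)$. If $\theta=\theta_0$, we declare her unresolved at her current position. Otherwise she belongs to a class $\cC=\cC(w,\theta)$ with $w\ge L/4$, and we assign her to it.

The outcomes of her proposed move differ coordinatewise by at most $2\zeta|B-a|$ from a fixed vector, which is $a$ if $\zeta=1$ and $B$ otherwise. Since $\min\{1,w/s\}\ge\zeta/4$, we have $\zeta/S_\cC\le4\psi_i^s$. By~\eqref{eq:anchor}, these differences have $S_\cC$-norm $O(\ell^{-3})$.

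Apply Lemma~\ref{lem:round} to these differences, separately for each class. Resolved agents make the selected move, and unresolved agents go to the mean of their distributions. Each prefix changes by $O(\ell^{-2})\sum_\cC S_\cC(b)$. By~\eqref{eq:V}, the class $\cC(w,\theta)$ has $O(k/\theta)$ unresolved agents. The values $\theta$ of all unresolved agents therefore sum to at most $O(\ell^2k)+t\theta_0=O(\ell^2k)$.

An unresolved agent has a position $x\ge(L/2)y_i$ with $c_i(x)\le1$. If $\theta=1$, she receives an outcome of the plain rounding of $x$ and is finished. For each other unresolved agent, put $s'=L/4$, and take $v=s'y_i$, $\delta$ and $r_i=r$ from Lemma~\ref{lem:realize}(a). Apply Lemma~\ref{lem:sparse} jointly to these vectors $r_i$.

Then apply Lemma~\ref{lem:tune} to $v$ and $f_i$ with $\psi=\psi_i^{s'}$, obtaining a random bundle $X$. The bundle $A_i+X$ is feasible, because it costs at most $c_i(r_i+v)+\delta\le1$. Its mean is $a'=A_i+f_i+v\ge s'y_i$. Since $\psi(v)\le\psi_i^1(y_i)\le\ell^{-5}$ and $\|f_i\|_1\le2$, inequality~\eqref{eq:tune} gives $\psi(|A_i+X-a'|)=O(\ell^{-3})$. So we have a new anchor of scale $s'$, where $s'\ge1/m$ because $\|v\|_1\ge1$. She continues from this anchor with $\zeta=1$.

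Handling the unresolved agents loses $O(\ell^2k)$ in each prefix. The mass of a position grows by $O(m^2)$ per step, so Lemma~\ref{lem:sparse} remains applicable throughout the $O(\ell)$ steps that we perform.

\paragraph{Termination.}
Let $\Phi$ be the sum of $\sqrt L$ over the active agents. An unresolved agent either finishes or drops to level $L/4$, which is below the level of every outcome of her proposed move. Since Lemma~\ref{lem:round} preserves the laws in expectation, each step multiplies $\E\Phi$ by at most $0.95$. After $O(\ell)$ steps, $\Pr[\Phi>m^{-5}]\le m^{-5}$.

After an agent's first move, and as long as she has never been unresolved, her proposed moves preserve the expectation of $\zeta$. Replace $\zeta$ by zero once she is unresolved. This gives a nonnegative supermartingale that starts at no more than $1/2$. So she leaves with her initial anchor with probability at most $1/2$. By Markov's inequality, at most $(1/2+1/\ell)t$ agents leave in this way, with probability at least $2/(\ell+2)>m^{-5}$.

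Fix a run in which this bound holds and $\Phi\le m^{-5}$. Every active agent has $\zeta\le m^{-9}$, so her position is within $\ell_1$-distance $O(m^{-7})$ of her bundle $B$. We give her $B$.

In total, the $b$-th prefix has lost at most $O(1/\ell)\sum_\cC S_\cC(b)+O(\ell^3k)$. The surplus in~\eqref{eq:start} covers the first term. At most $(1/2+2/\ell)t$ agents leave with lotteries, and their means satisfy the required bounds by~\eqref{eq:exit} and the bounds on $y_i$ and $\hat y_i$. Agents of the same type who leave do so with the same lottery. \qed

\section{Existence of a Surplus}\label{sec:surplus}

\paragraph{Overview.}
It remains to prove Lemma~\ref{lem:surplus}. If the surplus did not exist, a monotone price vector would certify this. An agent whose costs are far from proportional to the prices gains from trading, and this gain helps to pay for the surplus. For the other agents, resonance forces the prices to be close to a lattice, which makes the surplus cheap.

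The difficulty is that different agents may have different lattices. We combine them in two ways. One works when many agents remain, since their means are then not much larger than $u$. The other works when few agents remain, since the precision is then coarse and there are few essentially different lattices.

\medskip

Fix a nonempty class $\cC=\cC(w,\theta)$. Sums over $i$ now range over $\cC$. Put $v_i=wy_i$ and $\nu=\sum_iv_i$. Let $\Delta$ be a strictly positive probability vector on $[m]$, and define prices by $p(e)=\sum_{b\ge e}\Delta(b)$. Then $p$ is decreasing and $p(x)=\sum_b\Delta(b)x[b]$. For $x\ge0$, define
\[
H(x)=\sum_b\sqrt{x(b)\Delta(b)}.
\]
The function $H$ is monotone and subadditive, and $H^2$ is homogeneous of degree one. The Cauchy--Schwarz inequality gives $H(x)^2\le\|x\|_1$, and also
\begin{equation}\label{eq:sum}
H(x_1+\cdots+x_h)^2\le h\sum_jH(x_j)^2.
\end{equation}

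By linear programming duality, the best gain that agent $i$ can make by trading is
\[
g_i:=\max\{p(z):|z|\le v_i,\ c_i(z)\le0\}=\min_{\lambda\ge0}\sum_ev_i(e)\,|p(e)-\lambda c_i(e)|.
\]
Let $\lambda_i$ attain the minimum, and put
\[
G_i=1+g_i/\theta+\gamma_i\,p(y_i).
\]
We will bound $H(\nu)^2$ in terms of $\sum_iG_i$. We first show that $H(x)$ is small when the prices, weighted by $x$, are close to a small set.

\begin{lemma}\label{lem:flat}
Let $0\le x(e)\le\alpha$ for all $e$, where $\alpha>0$, and let $\Gamma\subset\mathbb{R}$ be finite and nonempty. If $\sum_ex(e)\operatorname{dist}(p(e),\Gamma)\le d$, then $H(x)^2=O(\ell\,|\Gamma|\,(d+\alpha))$.
\end{lemma}
\begin{proof}
Split $[m]$ into at most $2|\Gamma|$ intervals, according to the point of $\Gamma$ nearest to $p(e)$ and the side of that point on which $p(e)$ lies. Put $R(b)=0$ if $b$ is the last rank of its interval. Otherwise, if the prices on the interval lie above their nearest point, let $R(b)$ be the $x$-mass of the interval up to and including $b$. If they lie below it, let $R(b)$ be the $x$-mass of the interval after $b$.

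For $b$ other than the last rank of its interval, the gap $\Delta(b)=p(b)-p(b+1)$ separates each rank counted in $R(b)$ from its nearest point. Hence $\sum_b\Delta(b)R(b)\le d$. On each interval, comparison with an integral gives $\sum_bx(b)/(R(b)+\alpha)\le1+2\ln(1+m)$. Therefore
\[
H(x)^2\le\Bigl(\sum_b\frac{x(b)}{R(b)+\alpha}\Bigr)\Bigl(\sum_b\Delta(b)(R(b)+\alpha)\Bigr)=O(\ell\,|\Gamma|\,(d+\alpha)).\qedhere
\]
\end{proof}

We now transfer each agent's resonance to the prices. Let $\xi_i$ witness that $i$ is $(w,\theta/2)$-resonant. Let $j_i(e)$ be an integer nearest to $\xi_ic_i(e)$, and put $\sigma_i=\lambda_i/\xi_i$ and $d_i=g_i+\sigma_i\Lambda$. The triangle inequality gives
\begin{equation}\label{eq:lattice}
\sum_ev_i(e)\,|p(e)-\sigma_ij_i(e)|\le d_i.
\end{equation}

Split $v_i$ into a \emph{head}, on the ranks before $b_i(w)$, and a \emph{tail}, on the remaining ranks. The head has mass less than $1$. Let $J_i$ be the smallest power of two that is at least $\xi_i\gamma_i(w)+1$. Then $J_i=O(1/\theta)$, and $0\le j_i(e)\le J_i$ for $e\ge b_i(w)$.

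\begin{lemma}\label{lem:single}
We have $\lambda_i\gamma_i=O(G_i)$, $J_id_i=O(\ell^2G_i)$ and $H(v_i)^2=O(\ell^3G_i)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:bounds}, $\lambda_iw/4\le\lambda_ic_i(v_i)\le wp(y_i)+g_i$. With~\eqref{eq:scale}, this gives $\lambda_i\gamma_i\le4\gamma_ip(y_i)+32g_i=O(G_i)$. Next,
\[
J_i\sigma_i\le2\lambda_i\gamma_i(w)+2\lambda_i/\xi_i=O(\lambda_i\gamma_i),
\]
so $J_id_i=O(g_i/\theta+\Lambda\lambda_i\gamma_i)=O(\ell^2G_i)$.

Apply Lemma~\ref{lem:flat} to the tail, with $\Gamma=\{0,\sigma_i,\ldots,J_i\sigma_i\}$ and $\alpha=2C/t$. Here $J_i\alpha=O(1)$, because $\theta\ge k/t$. The head adds at most $1$ to $H(v_i)$.
\end{proof}

Our first way of combining the agents uses the upper and lower bounds on their means.

\begin{lemma}\label{lem:many}
We have $H(\nu)^2=O\bigl(\ell^3\sqrt{n/t}\,\sum_iG_i\bigr)$.
\end{lemma}
\begin{proof}
Put $K=2Cn/t$. By~\eqref{eq:bounds}, $v_i\le Kwu$, and so $\nu(b)\le\sqrt{Kwu(b)}\sum_i\sqrt{v_i(b)}$. The Cauchy--Schwarz inequality now gives
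\[
H(\nu)^2\le\Bigl(\sum_b\sqrt{Kwu(b)\Delta(b)}\Bigr)\Bigl(\sum_b\sum_i\sqrt{v_i(b)\Delta(b)}\Bigr)=\sqrt K\sum_iH(wu)H(v_i).
\]
The vector $wu$ has mass at most $1$ on the ranks up to $n/2$, and it is at most $2v_i$ on the other ranks. Thus $H(wu)\le1+\sqrt2\,H(v_i)$ for every $i$, and Lemma~\ref{lem:single} completes the proof.
\end{proof}

The second way uses the fact that all agents hold the common vector $wu^\circ$. The price of one suitable rank determines an agent's lattice up to the choice of one small integer.

\begin{lemma}\label{lem:few}
We have $H(\nu)^2=O\bigl((\ell^4/\theta)\sum_iG_i\bigr)$.
\end{lemma}
\begin{proof}
Call agent $i$ \emph{light} if $\lambda_iw\le1000(d_i+\lambda_i\gamma_i)$. In this case $p(v_i)\le\lambda_iw+g_i=O(\ell^2G_i)$. Apply Lemma~\ref{lem:flat} with $\Gamma=\{0\}$ to the average of the tails of the light agents, if there are any. By homogeneity, the sum of these tails has $H^2=O(\ell^3\sum_iG_i)$.

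Now let $i$ not be light. The part of $wu^\circ$ before rank $b_i(w)$ lies below her head, so it costs her at most $\gamma_i$. The rest of $wu^\circ$ therefore has price at least $\lambda_i(w/4-\gamma_i)-g_i\ge\lambda_iw/5$. Also $p(wu^\circ)\le p(v_i)\le2\lambda_iw$.

Draw a rank $f$ with probability proportional to $u^\circ(f)p(f)$. This distribution does not depend on $i$. By the preceding bounds, $f\ge b_i(w)$ with probability at least $1/10$. By~\eqref{eq:lattice}, the relative error
\[
\rho=|p(f)-\sigma_ij_i(f)|/p(f)
\]
has expectation at most $5d_i/(\lambda_iw)$. So with probability at least $1/20$, we have both $f\ge b_i(w)$ and $\rho\le100d_i/(\lambda_iw)\le1/10$. Call such a rank good for $i$. By independent sampling and a union bound, some set of $O(\ell)$ ranks contains a good rank for every agent who is not light.

Choose a good rank $f$ for $i$ from this set. Then $1\le j_i(f)\le J_i$, and $\sigma=p(f)/j_i(f)$ satisfies $|\sigma-\sigma_i|\le2\rho\sigma_i$. Using~\eqref{eq:lattice} twice, we get
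\[
\sum_ev_i(e)\,|p(e)-\sigma j_i(e)|\le d_i+2\rho\,(p(v_i)+d_i)=O(d_i).
\]

Group these agents by the triple $(f,j_i(f),J_i)$. Since the $J_i$ are powers of two of size $O(1/\theta)$, there are $O(\ell/\theta)$ groups. The members of a group $\mathcal{G}$ share the set $\Gamma=\{0,\sigma,\ldots,J_i\sigma\}$. Apply Lemma~\ref{lem:flat} to the average of their tails. By Lemma~\ref{lem:single} and homogeneity, the sum of their tails has $H^2=O(\ell^3\sum_{i\in\mathcal{G}}G_i)$.

Finally, the sum of all heads has $H^2\le|\cC|\le\sum_iG_i$. Inequality~\eqref{eq:sum}, applied to the groups, the light tails and the heads, proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surplus}]
We first combine the estimates. Since $1/\theta\le t/k$ and
\[
\min\{\sqrt{n/t},\ t/k\}\le(n/t)^{1/3}(t/k)^{1/3}=(n/k)^{1/3},
\]
Lemmas~\ref{lem:many} and~\ref{lem:few} give $H(\nu)^2=O(\ell^4(n/k)^{1/3}\sum_iG_i)$. Agents of the same type have the same vector $v_i$. Grouping by type in~\eqref{eq:sum} and using Lemma~\ref{lem:single} therefore gives $H(\nu)^2=O(\tau\ell^3\sum_iG_i)$ as well.

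Use the first estimate if $k=n^{1/4}\ell^{11}$ and the second if $k=\tau\ell^{14}$. In both cases, as $\ell$ is large,
\begin{equation}\label{eq:key}
2\ell^{10}H(\nu)^2\le k\sum_iG_i
\end{equation}
for every strictly positive probability vector $\Delta$.

Let $\mathcal{W}$ be the set of all functions of the form~\eqref{eq:S} with $|z_i|\le v_i$ and $c_i(z_i)\le0$. It is compact and convex. The set
\[
\mathcal{S}=\Bigl\{S\in\mathbb{R}^m:S\ge k,\ \sum_b\nu(b)/S(b)\le t\ell^{-9}\Bigr\}
\]
is nonempty, closed, convex and closed under increasing coordinates. We must show that the two sets meet.

Suppose that they do not. Then some vector $\Delta$ satisfies $\max_{W\in\mathcal{W}}\Delta(W)<\inf_{S\in\mathcal{S}}\Delta(S)$, and necessarily $\Delta\ge0$. A small increase of all its coordinates preserves the strict inequality. After scaling, we may thus assume that $\Delta$ is a strictly positive probability vector.

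Since $q=\kappa/\theta$ and $k\ge\kappa|\cC|$, we have
\[
\max_{W\in\mathcal{W}}\Delta(W)=2k+\sum_i\Bigl(qg_i+\frac{\kappa\gamma_i}{2\ell}\,p(y_i)\Bigr)\ge k+\frac{k}{2\ell t}\sum_iG_i.
\]
On the other hand, the function
\[
S(b)=k+\frac{\ell^9H(\nu)}{t}\sqrt{\frac{\nu(b)}{\Delta(b)}}
\]
belongs to $\mathcal{S}$, and $\Delta(S)=k+\ell^9H(\nu)^2/t$. By~\eqref{eq:key}, this is at most $\max_{W\in\mathcal{W}}\Delta(W)$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it the main result.

\section{Conclusion and Future Directions}

We showed that $O(n^{1/4}\log^{15}m)$ disposals suffice to give every agent her exact maximin share under additive costs, and that polylogarithmically many in $m$ suffice for a bounded number of types.

We do not prove a polylogarithmic bound for all instances, and we have no lower bound suggesting that the exponent $1/4$ is necessary. The exponent comes from the rounds with $t\approx\sqrt n$, where the estimates of Lemmas~\ref{lem:many} and~\ref{lem:few} meet. The rest of the argument loses only logarithmic factors, so a better treatment of agents with different lattices is the natural next step. It also remains open whether the dependence on $m$ can be removed from our bounds, and whether the same bounds hold for copies of goods.

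\section*{Declaration for the Use of AI}
The proofs and the text of this paper were produced by an AI system. They have not been independently verified.

\end{document}
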